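# Spectrum and radii of convergence of a $p$-adic linear differential operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum, in the sense of Berkovich, of a linear differential operator $P$ of any order and rank, with arbitrary coefficients and invertible leading coefficient, at a point of type (2), (3) or (4) of a $p$-adic curve. It is the union of the set where $P-z$ has a solution on the whole generic disk and the support of a probability measure. The logarithmic potential of this measure is given by the radii of convergence. We deduce the spectrum and the radii of a differential module for every bounded derivation. We also show that, for Fuchsian equations of any order with good reduction and exponents in $\mathbb Z_p$, the radius of convergence is given by the Green function of the set of accessory parameters at which it is maximal.

## 1. Introduction

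A solution of a $p$-adic linear differential equation usually stops converging before it meets a singularity. The resulting radii of convergence are the basic invariants of the theory. The smallest one is determined by the spectral norm of the connection. Starting from this fact, Azzouz [Az20] proposed to study the whole Berkovich spectrum of the connection as a refinement of the radius.

The spectrum is known for constant coefficients [Az20] and over fields of formal power series [Az21]. In the $p$-adic case, it is known for the derivation $S\,d/dS$ and its étale pull-backs at points of type (2) and (3) [Az24, Az23], and under a largeness condition on the coefficients [Az24]. The classical spectrum of some higher order operators is computed in [HK26]. The methods are explicit recurrences and push-forward by Frobenius, and they apply only to special operators. The introduction of [Az24] asks whether the relation between spectrum and radii survives a change of derivation. We show that it does, and that it holds for operators of any order.

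Let $k$ be a complete algebraically closed ultrametric field of characteristic $0$ and residue characteristic $p>0$. Put $\omega=|p|^{1/(p-1)}$ and $\mathbb A=\mathbb A^{1,an}_k$. Let $x$ be a point of type (2), (3) or (4) of a quasi-smooth $k$-analytic curve, and $K=\mathscr H(x)$. We fix a coordinate $S\in K$ as in Section 2.2, put $\partial=d/dS$, and let $r$ be the radius of the generic disk. Consider

$$P=A_\nu\partial^\nu+\dots+A_0,\qquad \nu\ge1,\quad A_j\in M_m(K),\quad \det A_\nu\neq0 .$$

For $z\in\mathbb A$, the equation $(P-z)y=0$ has generic radii of convergence $R_1(P-z)\le\dots\le R_{m\nu}(P-z)\le r$. We put

$$Z(P)=\{z\in\mathbb A\mid R_{m\nu}(P-z)=r\}.$$

The letter $q$ always denotes a power of $p$. Let $P_q\in M_{mq}(K)$ be the matrix of $P$ on Taylor expansions truncated at order $q$. Its eigenvalues define points of $\mathbb A$, and we let $\mu_q$ be their normalized counting measure.

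**Theorem 1.1.** *Let $\Sigma_P$ be the spectrum of $P$ in $\mathcal L_k(K^m)$.*

1. *There is a unique compactly supported probability measure $\mu_P$ on $\mathbb A$ such that, for all $a\in k$,*
$$m\int\log|T(w)-a|\,d\mu_P(w)=\log|\det A_\nu|+\sum_{i=1}^{m\nu}\log\frac{\omega}{R_i(P-a)} .$$
2. *We have $\Sigma_P=Z(P)\cup\operatorname{Supp}\mu_P$.*
3. *The set $Z(P)$ is compact. Every point outside it has a neighbourhood on which $\mu_P=\mu_q$ for all large $q$. In particular $\Sigma_P\setminus Z(P)$ is discrete. It contains no point of $k$.*

For a connection the result is more precise. Points of $\mathbb A$ can be added, with $x_{a,s}+x_{b,s'}=x_{a+b,\max(s,s')}$. For a non-zero bounded derivation $d$ of $K$, put $G_d(z)=\log(r/R_1(d-z))$. By Theorem 1.1, this is the potential of $\mu_d$ up to a constant.

**Theorem 1.2.** *Let $d$ be any non-zero bounded $k$-derivation of $K$, and $(M,\nabla)$ a differential module of rank $m$ over $(K,d)$. There exist $w_1,\dots,w_m\in\mathbb A$ such that*

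$$\Sigma_\nabla=\bigcup_{i=1}^m(w_i+\Sigma_d),\qquad \mu_\nabla=\frac1m\sum_{i=1}^m(w_i+\mu_d),$$

*and such that, for every $a\in k$, the radii of $\nabla-a$ are the numbers $r\exp(-G_d(a-w_i))$.*

Thus the formula of [Az20] for constant coefficients holds for all coefficients, with eigenvalues replaced by Berkovich points. When $\Sigma_d=\mathbb Z_p$ we recover the shape found in [Az24, Az23]. Other derivations give new shapes. For the invariant derivation of an elliptic curve with good reduction, $\Sigma_d$ is a lattice of Hodge–Tate periods, which has rank two in the supersingular case (Proposition 4.1).

The method also applies to Dwork's question: for which accessory parameters does a Fuchsian equation have maximal radius of convergence? Beukers [Beu02] treated it as an eigenvalue problem for second order equations with four singular points.

**Theorem 1.3.** *Consider the Fuchsian operators $L_a$ of order $n$ on $\mathbb P^1$ with given singular points, distinct in reduction, and given exponents in $\mathbb Z_p$. Here $a\in\mathbb A^{\kappa,an}_k$ denotes the accessory parameters. Let $G(a)=-\log R_1(L_a)$, computed at the Gauss point, and let $\mathcal Z=\{G=0\}$. Then $\mathcal Z$ is compact and non-empty, no non-zero polynomial vanishes on it, and*

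$$G(a)=\sup_{f\in k[a]\setminus k}\ \frac1{\deg f}\log\frac{|f(a)|}{\max_{\mathcal Z}|f|},$$

*where $\deg$ is the weighted degree of Section 5. For Heun equations, $\mathcal Z$ is the spectrum of the Heun operator and its logarithmic capacity is $\omega^2$.*

The proofs rest on one observation. In the matrix of $P$ on Taylor series, the entries that prevent truncation at order $N$ from being multiplicative are divisible by $N$. Hence the finite sections $P_q$ are almost multiplicative, and they replace the push-forward by Frobenius.

Several ideas are borrowed. The operator norms and Lemma 3.4 are due to Dwork and Robba [Dwo73, Rob75]. Theorem 1.1(1) is an analogue of the Thouless formula [Tho72], and $\mu_P$ is an analogue of the Brown measure [Bro86]. Subharmonicity of radii in a parameter appears in [KX10]. For continuity of the radius on moduli spaces, and quasi-compactness of the loci where it is large, see [AY26]. Determinants of truncated operators modulo $p$ are studied in [KO20]. The leading term argument of Section 5 is modelled on the finiteness of nilpotent operators in characteristic $p$ [Dwo90, JP15].

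We do not treat residue characteristic $0$ or spectra on affinoid algebras. We do not decide whether $\mathcal Z$ consists of $k$-points.

Section 2 fixes notations. Section 3 studies finite sections and expresses the product of the radii as a determinant. Section 4 proves Theorems 1.1 and 1.2, and Section 5 proves Theorem 1.3. In Section 6 we show that $\mu_P$ varies continuously with $x$ along segments.

## 2. Definitions and notations

Field extensions of $k$ are complete and valued.

### 2.1. Berkovich line

We write $T$ for the coordinate of $\mathbb A$ and $r(z)$ for the radius of a point $z$. An element $\lambda$ of an extension of $k$ defines the point $\pi(\lambda):f\mapsto|f(\lambda)|$.

Let $L$ be the complete residue field of a point of a $k$-analytic space. For any extension $\Omega$, the norm of $L\hat\otimes_k\Omega$ is multiplicative [Poi13, Corollary 3.14]. We denote its completed fraction field by $L_\Omega$. For $z\in\mathbb A^{n,an}_k$ we put $L_z=L_{\mathscr H(z)}$. For $f\in L[T_1,\dots,T_n]$, we write $|f|_z$ for the absolute value of its image in $L_z$.

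We define $w\pm z=\pi(T(w)\otimes1\pm1\otimes T(z))$. Addition is associative and commutative, and $w+x_{0,s}$ is the point of radius $\max(r(w),s)$ on the path from $w$ to $\infty$. The function $\delta(z,w)=|T(z-w)|$ is the Hsia kernel. The potential of a compactly supported probability measure $\mu$ is

$$U_\mu(z)=\int\log\delta(z,w)\,d\mu(w).$$

We use the following facts from [BR10, Chapters 7 and 8].

- Subharmonic functions are upper semi-continuous. They are stable under finite maxima, uniform limits, and decreasing limits other than $-\infty$.
- A subharmonic function on $\mathbb A$ that equals $\log|T|$ outside a disk is $U_\mu$ for a unique $\mu$.
- The restriction of $\mu$ to an open set depends only on that of $U_\mu$, and vanishes exactly when $U_\mu$ is harmonic there.
- A harmonic function is constant near a local minimum.

**Lemma 2.1.** *Let $f\in L[T_1,\dots,T_n]$. The function $z\mapsto|f|_z$ is continuous. If $n=1$ and $f=c\prod_i(T-\lambda_i)\ne0$, with $\lambda_i\in L^{alg}$, then:*

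1. *$|f|_z=|c|\prod_i\delta(z,\pi(\lambda_i))$, so that $\log|f|_z$ is subharmonic;*
2. *$f(T(z))$ is a unit of $L\hat\otimes_k\mathscr H(z)$ if and only if $z\neq\pi(\lambda_i)$ for all $i$.*

*Proof.* For $\gamma<1$, choose a $\gamma$-orthogonal basis $(b_l)$ of the $k$-span of the coefficients. Write $f=\sum b_lf_l$, where the $f_l$ have coefficients in $k$. Then $|f|_z$ lies between $\gamma\max|b_l||f_l(z)|$ and $\max|b_l||f_l(z)|$. This gives continuity.

At $z=x_{c,s}$, the norm $|\cdot|_z$ is a Gauss norm and (1) is clear. The general case follows by continuity. For (2), the spectrum $\mathcal M(L\hat\otimes_k\mathscr H(z))$ is the fibre of $\mathbb A^{1,an}_L\to\mathbb A$ over $z$, and an element is a unit if and only if it vanishes nowhere on it [Ber90, Corollary 1.2.4]. ∎

In particular, $w+z$ is continuous in each variable.

**Lemma 2.2.** *We have $U_\mu(x_{c,s})=\sup\{U_\mu(a)\mid a\in k,\ |a-c|\le s\}$. Hence $\mu$ is determined by the values of $U_\mu$ on $k$.*

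*Proof.* By continuity in $s>0$, we may assume $s=|\gamma|$ with $\gamma\in k^*$. For $|a-c|\le s$ we have

$$U_\mu(x_{c,s})-U_\mu(a)=\int\log^+\frac{s}{\delta(a,w)}\,d\mu(w)\ge0 .$$

Take $a=c+\gamma\sum_{j\ge0}a_jp^j$, with the $a_j$ independent and uniform in a set of $n$ elements of $k^\circ$ with distinct reductions. For each $w$, the probability that $\delta(a,w)<s|p|^j$ is at most $n^{-j-1}$. So the mean of the difference is at most $\log|p|^{-1}/(n-1)$. Let $n\to\infty$. ∎

### 2.2. The field $\mathscr H(x)$

By [Tem10, Theorem 6.3.1], $K$ is a finite unramified extension of $\mathscr H(y)$ for some $y\in\mathbb A$ of the same type as $x$. The extension is trivial for types (3) and (4). Let $S$ be the coordinate of $\mathscr H(y)$, let $r=r(y)$, and put $\partial_i=\partial^i/i!$. Then

$$\inf_{c\in k}|S-c|=r,\qquad |\partial_if|\le r^{-i}|f|\quad(f\in K).\tag{2.1}$$

Indeed, the inequality is clear for $(S-c)^{\pm1}$, and it extends to $\mathscr H(y)$ by the Leibniz rule. For type (2), we rescale so that $r=1$. Hensel's lemma then shows that the Taylor map $f\mapsto\sum\partial_i(f)t^i$ sends $K^\circ$ into $K^\circ[[t]]$.

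The inequality extends to $K\hat\otimes_k\Omega$ and to $K_\Omega$. Every bounded $k$-derivation of $K$ has the form $g\partial$.

### 2.3. Berkovich's spectral theory

The spectrum $\Sigma_P$ is the set of $z\in\mathbb A$ such that $P\otimes1-1\otimes T(z)$ is not invertible in $\mathcal L_k(K^m)\hat\otimes_k\mathscr H(z)$. We abbreviate this element to $P-z$, and we compute its radii over $K_z$. The spectrum is compact [Ber90, Theorem 7.1.2], and $|f(z)|\le\|f(P)\|$ for $z\in\Sigma_P$ and $f\in k[T]$ (cf. [Az20, Section 2.3]).

## 3. Differential operators and their determinant

### 3.1. Finite sections

Let $\mathcal A$ be $K\hat\otimes_k\Omega$ or $K_\Omega$, and $\mathcal D=\mathcal A\langle\partial\rangle$. For $0<\rho\le r$, put $\|\sum c_i\partial_i\|=\max|c_i|\rho^{-i}$. By (2.1) this norm is submultiplicative. We write $\hat{\mathcal D}_\rho$ for the completion. Unless we say otherwise, $\rho=r$.

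Let $V_N\subset\mathcal D^m$ be the left $\mathcal A$-module of rows of order $<N$, and let $\mathrm{pr}_N$ be the truncation onto $V_N$. For $Q\in M_m(\hat{\mathcal D}_\rho)$, define an endomorphism $Q_N$ of $V_N$, written on the right, by $vQ_N=\mathrm{pr}_N(vQ)$.

If $Q=\sum_{j\le\nu}C_j\partial_j$, then

$$\partial_iQ=\sum_nQ_{i,n}\partial_n,\qquad Q_{i,n}=\sum_j\binom nj\partial_{i+j-n}(C_j),\tag{3.1}$$

where $\partial_l=0$ for $l<0$. If $i<N\le n$, every non-zero term has $n-j<N\le n$, so $N$ is a factor of $j!\binom nj$. Therefore

$$\|vQ-vQ_N\|\le|N/\nu!|\,\|Q\|\,\|v\|\qquad(v\in V_N).\tag{3.2}$$

**Definition 3.1.** An integer $N\ge1$ is *admissible* for $Q$ if there exist $b\ge\nu$ and $B\in M_m(\mathcal D)$ of order $\le b$ such that

$$\|BQ-1\|<1,\qquad |N/b!|\,\|B\|\,\|Q\|<1 .$$

Multiples of an admissible integer are admissible. The operator $Q$ is left invertible in $M_m(\hat{\mathcal D}_\rho)$ if and only if some $N$ is admissible. In that case every $N$ with $|N|$ small is admissible, with the same $B$.

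**Proposition 3.2.**

1. *If $N$ is admissible, then $Q_N$ is invertible and $\|Q_N^{-1}\|\le\|B\|$.*
2. *If $Q_N$ is invertible and $|N/\nu!|\,\|Q\|\,\|Q_N^{-1}\|<1$, then $Q$ is left invertible.*
3. *If $Q$ is left invertible, it is invertible.*
4. *If $\mathcal A=K_\Omega$ and $q$ is admissible, then $|\det Q_{pq}|=|\det Q_q|^p$.*

*Proof.* (1) By (3.2) applied to $B$, we have $\|B_NQ_N-1\|<1$. These are square matrices over a commutative ring, and the claim follows.

(2) Let $e_1,\dots,e_m$ be the standard basis of $\mathcal D^m$, and let $B$ have rows $e_\alpha Q_N^{-1}$. By (3.2), $\|BQ-1\|<1$.

(3) Let $BQ=1$ with $B\in M_m(\hat{\mathcal D}_\rho)$. Approximating $B$ by operators of finite order, (3.2) gives $\|B_qQ_q-1\|\to0$ as $q\to\infty$. The $Q_q^{-1}$ are bounded, so $\|Q_qB_q-1\|\to0$. By (3.2) again, $\|(QB-1)_q\|\to0$. Evaluating on the $e_\alpha$ gives $QB=1$.

(4) Cut $Q_{pq}$ into $p\times p$ blocks. By (3.2), the blocks above the diagonal have norm at most $|q/\nu!|\,\|Q\|$. By (3.1), the diagonal blocks differ from $Q_q$ by at most the same amount, since $j!\binom Xj\in\mathbb Z[X]$. This amount is less than $\|Q_{pq}^{-1}\|^{-1}$ by (1). So the perturbation does not change the absolute value of the determinant. ∎

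**Proposition 3.3.** *Let $\mathcal A=K\hat\otimes_k\Omega$ and $Q\in M_m(\mathcal D)$. Then $Q$ is invertible in $\mathcal L_k(K^m)\hat\otimes_k\Omega$ if and only if it is invertible in $M_m(\hat{\mathcal D}_r)$.*

*Proof.* By (2.1), there is a contracting homomorphism from the second algebra to the first. This proves one implication.

For $u\in\mathcal L_k(K)$, put

$$c_n(u)=\sum_l\binom nl(-S)^{n-l}u(S^l).$$

This expression does not change when $S$ is replaced by $S-c$, so $|c_n(u)|\le r^n\|u\|$. It is left $K$-linear in $u$, and $c_n(\sum c_i\partial_i)=c_n$. Hence $u\mapsto\sum_{n<N}c_n(u)\partial_n$ extends $\mathrm{pr}_N$ to a contraction on $\mathcal L_k(K)$, and then to a left $\mathcal A$-linear contraction on $\mathcal L_k(K)\hat\otimes_k\Omega$.

Suppose $Qu=1$, and define $u_N$ by $vu_N=\mathrm{pr}_N(vu)$. Then $\|u_N\|\le\|u\|$, and (3.2) gives $\|Q_Nu_N-1\|\le|N/\nu!|\,\|Q\|\,\|u\|$. For $|N|$ small, $Q_N$ is therefore invertible with $\|Q_N^{-1}\|\le\|u\|$. Apply Proposition 3.2(2) and (3). ∎

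### 3.2. Radii of convergence

For the rest of this section, $\mathcal A=K_\Omega$ and $Q=\sum_{j\le\nu}A_j\partial^j$ with $A_\nu$ invertible.

The ring $\mathcal D$ acts on $\mathcal A[[t]]$ through the Taylor map and $d/dt$. For $\rho\le r$, let $\mathcal O_\rho$ be the ring of series converging on $|t|<\rho$, and let $\mathcal B_\rho$ be the subring of bounded ones. The action on $\mathcal B_\rho$ extends to $\hat{\mathcal D}_\rho$.

Let $M$ be a left $\mathcal D$-module of finite dimension over $\mathcal A$. Its solutions $\operatorname{Hom}_{\mathcal D}(M,\mathcal A[[t]])$ correspond to linear forms $\phi$ on $M$, by $v\mapsto\sum\phi(\partial_iv)t^i$. The radii $0<R_1\le R_2\le\dots\le r$ of $M$ are defined by

$$\#\{i\mid R_i\ge\rho\}=\dim\operatorname{Hom}_{\mathcal D}(M,\mathcal O_\rho)\qquad(\rho\le r).$$

These are the usual generic radii [Ked10, Theorem 11.9.2]. The radii of $Q$ are those of $M_Q=\mathcal D^m/\mathcal D^mQ$.

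A Wronskian satisfies a first order equation, so it has no zero where it converges. Hence a fundamental matrix with entries in $\mathcal O_\rho$ is invertible over $\mathcal O_\rho$.

**Lemma 3.4** (Dwork, Robba).

1. *$Q$ is invertible in $M_m(\hat{\mathcal D}_\rho)$ if and only if it has no non-zero solution in $\mathcal B_\rho^m$. For $\rho=r$, this is equivalent to $R_{m\nu}(Q)<r$.*
2. *The radii of a simple module are all equal.*
3. *The radii of $M$ are those of its Jordan–Hölder factors, with multiplicities.*
4. *The radii do not change when $\Omega$ is enlarged.*

*Proof.* (1) Bounded solutions are the linear forms that are continuous for the quotient seminorm of $M_Q$. They all vanish if and only if $\mathcal D^mQ$ is dense, that is, $Q$ is left invertible. Now use Proposition 3.2(3). If $\|BQ-1\|<1$ holds for $\rho=r$, it holds for some $\rho<r$. This gives the last assertion.

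(2) The kernel of the quotient seminorm is a submodule. So for each $\rho$, either all solutions are bounded or none but $0$ is.

(3) Let $M=\mathcal D/\mathcal DQ$ be simple, of radius $R$. If $\rho\le R$, then $Q$ is surjective on $\mathcal O_\rho$ by variation of constants. If $\rho>R$, then by (1) it is bijective on $\mathcal B_{\rho'}$ for $R<\rho'<\rho$, hence on $\mathcal O_\rho$. Thus $\operatorname{Ext}^1_{\mathcal D}(M,\mathcal O_\rho)=0$ for simple $M$, hence for all $M$. So $\operatorname{Hom}_{\mathcal D}(-,\mathcal O_\rho)$ is exact.

(4) By (3), we may assume $M$ simple, of radius $R$. Convergence of a basis of solutions on $|t|<R$ persists over a larger field. So does invertibility of $Q$ for $\rho>R$. ∎

### 3.3. The determinant

We put

$$\Delta(Q)=|\det A_\nu|\prod_{i=1}^{m\nu}\frac{\omega}{R_i(Q)} .$$

A norm on a finite dimensional space induces a norm on its determinant. This construction is multiplicative in exact sequences, and $\|v_1\wedge\dots\wedge v_n\|\le\prod\|v_i\|$, with equality for an orthogonal basis [BE21, Section 2].

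Let $\mathrm{vol}_N(Q)$ be the norm of the top exterior power of the injective map $V_N\to V_{N+\nu}$, $v\mapsto vQ$. It is the maximum of the absolute values of the maximal minors, weighted by powers of $\rho$.

If $N$ is admissible, then (3.2) and Proposition 3.2(1) give $\|vQ\|=\|vQ_N\|$ on $V_N$. Hence

$$\mathrm{vol}_N(Q)=|\det Q_N|.\tag{3.3}$$

The right-hand side does not depend on $\rho$.

**Theorem 3.5.** *The sequence $\mathrm{vol}_q(Q)^{1/q}$ is non-increasing and tends to $\Delta(Q)$. If $q$ is admissible, then $\Delta(Q)=|\det Q_q|^{1/q}$.*

*Proof.* **Monotonicity.** By Gaussian elimination with full pivoting, choose an orthogonal basis $(v_l)$ of $V_q$ such that $(v_lQ)$ is orthogonal. Then $\mathrm{vol}_q=\prod\|v_lQ\|/\|v_l\|$.

Let $v=\sum_{n<q}c_n\partial_n$ and $0\le j<p$. By (3.1), the coefficient of $\partial_{jq+n'}$ in $\partial_{jq}v$, for $0\le n'<q$, is

$$\sum_{n\ge n'}\binom{jq+n'}{n}\partial_{n-n'}(c_n).$$

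By Lucas' theorem, the binomial coefficient is $1$ modulo $p$ if $n=n'$, and $0$ modulo $p$ otherwise. So, modulo $V_{jq}$, the row $\partial_{jq}v$ equals $\sum c_n\partial_{jq+n}$ up to an error of norm at most $|p|r^{-jq}\|v\|$.

The rows $\partial_{jq}v_l$ therefore form a basis of $V_{pq}$ whose exterior product has norm $\prod_{j,l}r^{-jq}\|v_l\|$. Since $\|\partial_{jq}v_lQ\|\le r^{-jq}\|v_lQ\|$, we obtain $\mathrm{vol}_{pq}\le\mathrm{vol}_q^p$.

**Reduction to the growth of a norm.** Let $M$ be a finite dimensional $\mathcal D$-module with a finite generating family. For $N$ large, the rows of order $<N$ surject onto $M$ and give it a quotient norm $\|\cdot\|_N$. Fix $0\ne\xi\in\det M$.

For $M=M_Q$, the sequence $0\to V_N\xrightarrow{Q}V_{N+\nu}\to M\to0$ is exact. The leading term of $\partial_iQ$ is $\frac{(i+\nu)!}{i!}A_\nu\partial_{i+\nu}$. So multiplicativity of determinant norms gives

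$$\mathrm{vol}_N(Q)\,\theta_N=\prod_{i<N}|\det A_\nu|\,\Big|\frac{(i+\nu)!}{i!}\Big|^m\rho^{-m\nu},\qquad\text{where }\ \theta_N=\frac{\|\xi\|_{N+\nu}}{\|\xi\|_\nu}.\tag{3.4}$$

The sequence $\theta_N$ is non-increasing and at most $1$. Since $|N!|^{1/N}\to\omega$, it suffices to prove, for $\rho=r$, that

$$\lim_N\|\xi\|_N^{1/N}=\prod_iR_i/r .$$

**Lower bound.** Choose a basis $(\phi_i)$ of solutions such that $\phi_i$ converges on $|t|<R_i$. For $\gamma<1$, the norm of the linear form $\phi_i$ with respect to $\|\cdot\|_N$ is $O((r/\gamma R_i)^N)$. Pairing $\bigwedge\phi_i$ with $\xi$ gives $\liminf\|\xi\|_N^{1/N}\ge\prod R_i/r$.

**Upper bound.** Put $\theta(M)=\limsup\|\xi\|_N^{1/N}$. Two generating families give norms that bound each other up to a constant factor and a shift of $N$. So $\theta(M)$ does not depend on the family.

Given $0\to M'\to M\to M''\to0$, use generators of $M'$ together with lifts of generators of $M''$. The norm of $M$ restricts to at most that of $M'$, and its quotient is that of $M''$. Hence $\theta(M)\le\theta(M')\theta(M'')$.

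By Lemma 3.4(3), we may now assume that $M=\mathcal D/\mathcal DQ$ is simple, of rank $\nu$ and radius $R$. If $R=r$, we use $\theta_N\le1$. Otherwise, let $R<\rho\le r$. By Lemma 3.4(1), all multiples $N$ of some integer are admissible for both $\rho$ and $r$. By (3.3), the two volumes agree for these $N$. Comparing (3.4) for $\rho$ and for $r$ gives

$$\theta_N^{(r)}=\theta_N^{(\rho)}(\rho/r)^{\nu N}\le(\rho/r)^{\nu N}.$$

As $\theta^{(r)}_N$ is non-increasing, $\theta(M)\le(\rho/r)^\nu$. Let $\rho\to R$.

The last assertion of the theorem follows from (3.3) and Proposition 3.2(4). ∎

**Lemma 3.6.** *Let $Q$ have coefficients in $K[T_1,\dots,T_n]$. The set of $z\in\mathbb A^{n,an}_k$ such that a given $N$ is admissible for $Q$ over $K_z$ is open.*

*Proof.* In Definition 3.1, we may perturb $B$ so that its coefficients are quotients of polynomials, with denominators non-zero at $z$. The norms involved are then continuous near $z$ by Lemma 2.1. ∎

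## 4. Main result

### 4.1. Spectrum of a differential operator

*Proof of Theorem 1.1.* (1) Put $U(z)=\frac1m\log\Delta(P-z)$. By Theorem 3.5, $U$ is the decreasing limit of the functions $\frac1{mq}\log\mathrm{vol}_q(P-z)$.

The minors defining $\mathrm{vol}_q$ lie in $K[T]$, so these functions are subharmonic by Lemma 2.1. They equal $\log|T(z)|$ when $|T(z)|>\|P\|$. Moreover $U$ is bounded below, because $R_i\le r$. Hence $U=U_{\mu_P}$ for a compactly supported probability measure $\mu_P$. Uniqueness follows from Lemma 2.2. Note that we have proved the formula at every $z\in\mathbb A$:

$$m\,U_{\mu_P}(z)=\log\Delta(P-z).$$

(3) By Lemma 3.4(1), $z\notin Z(P)$ if and only if some $q$ is admissible for $P-z$ over $K_z$. By Lemma 3.6, $Z(P)$ is closed. It is also bounded, since $P-z$ is invertible for $|T(z)|>\|P\|$.

Every $z\notin Z(P)$ has a neighbourhood on which all large $q$ are admissible. On this neighbourhood, Theorem 3.5 and Lemma 2.1 give

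$$U=\frac1{mq}\log|\det(P_q-T)|=U_{\mu_q},$$

so $\mu_P=\mu_q$ there. Since $U$ is finite on $k$, no point of $k$ is an atom of $\mu_P$. The last two assertions of (3) now follow from (2).

(2) Put $\mathcal A=K\hat\otimes_k\mathscr H(z)$.

Suppose $z\notin\Sigma_P$. By Proposition 3.3, all large $q$ are admissible over $\mathcal A$, hence over $K_z$. So $z\notin Z(P)$. Moreover $\det(P_q-T(z))$ is a unit of $\mathcal A$. By Lemma 2.1, $z\notin\operatorname{Supp}\mu_q$, and so $z\notin\operatorname{Supp}\mu_P$.

Conversely, suppose $z\notin Z(P)\cup\operatorname{Supp}\mu_P$. For large $q$, the integer $q$ is admissible over $K_z$ and $\det(P_q-T(z))$ is a unit of $\mathcal A$. The inverse of $P_q-T(z)$ thus has entries in $\mathcal A$, and it satisfies the bound of Proposition 3.2(1). By Proposition 3.2(2) and (3) over $\mathcal A$, and Proposition 3.3, $z\notin\Sigma_P$. ∎

For example, let $P=\partial$. The solution $e^{at}$ of $\partial-a$ gives $\Delta(\partial-a)=\max(|a|,\omega/r)$. So $\mu_\partial$ is the Dirac mass at $x_{0,\omega/r}$ and $\Sigma_\partial=Z(\partial)=D^+(0,\omega/r)$, as in [Az20].

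### 4.2. Spectrum of a differential module

*Proof of Theorem 1.2.* Write $d=g\partial$ and $G=G_d$. Then $G=U_{\mu_d}-\log(|g|\omega/r)$. This function is non-negative, upper semi-continuous, zero on $Z(d)$, and continuous off $Z(d)$ by Theorem 1.1(3). Hence it is continuous.

Let $E_a(t)$ be the solution of $d-a$ with $E_a(0)=1$. Then $E_{a-b}=E_a/E_b$, so $G$ is even and $G(a-b)\le\max(G(a),G(b))$. Together with Lemma 2.2, this gives

$$G(y+x_{0,s})=\max(G(y),G(x_{0,s}))\tag{4.1}$$

for $y\in k$. By continuity, (4.1) holds for all $y\in\mathbb A$.

By Lemma 3.4(3), $m\mu_\nabla$ is additive in exact sequences, and $Z(\nabla)$ is the union of the corresponding sets for the Jordan–Hölder factors. By Theorem 1.1, we may therefore assume that $M$ is simple. We will then take all the $w_i$ equal to one point $w$.

**Construction of $w$.** For $a\in k$, the module $(M,\nabla-a)$ is simple. Write $re^{-F(a)}$ for the common value of its radii, and $Y_a$ for its fundamental matrix with $Y_a(0)=1$. Since $Y_a=E_{a-b}Y_b$, the maximum of $F(a)$, $F(b)$, $G(a-b)$ is attained at least twice.

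Let $\beta=\inf_kF$, and choose $b_j\in k$ with $F(b_j)\to\beta$. The numbers $G(b_j-b_0)$ are bounded, so $(b_j)$ has a cluster point $w'\in\mathbb A$. We have

$$\max(F(b_j),G(a-b_j))=\max(F(b_j),F(a)).$$

Passing to the limit gives $F(a)=\max(\beta,G(a-w'))$. Choose $s\ge0$ with $G(x_{0,s})=\beta$, and put $w=w'+x_{0,s}$. By (4.1),

$$F(a)=G(a-w)\qquad(a\in k).\tag{4.2}$$

This is the assertion on the radii.

The potential of $w+\mu_d$, the image of $\mu_d$ under $y\mapsto w+y$, is $z\mapsto U_{\mu_d}(z-w)$. By Lemma 2.2, every $w$ satisfying (4.2) therefore satisfies $\mu_\nabla=w+\mu_d$. In particular $\operatorname{Supp}\mu_\nabla=w+\operatorname{Supp}\mu_d$.

**The case where $F$ vanishes at some $b\in k$.** We can take $w=b$. Since $Y_b$ is invertible over $\mathcal O_r$, we get $Z(\nabla)=b+Z(d)$. Theorem 1.1 gives $\Sigma_\nabla=b+\Sigma_d$.

**The case where $F>0$ on $k$.** We claim that every $w$ satisfying (4.2) also satisfies $w+Z(d)\subset\operatorname{Supp}\mu_\nabla$.

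Let $s_0\ge0$ be maximal with $G(x_{0,s_0})=0$. If $r(w)<s_0$, some $a\in k$ has $\delta(a,w)\le s_0$, and then $F(a)=0$ by (4.1). So $r(w)\ge s_0$, that is, $w=w+x_{0,s_0}$.

Let $y\in Z(d)$ and $y'=y+x_{0,s_0}$. By (4.1), $G$ vanishes at $y'$ and is positive at $y+x_{0,s}$ for $s>s_0$. So $G$ has a minimum at $y'$ and is not constant near it. Hence $y'\in\operatorname{Supp}\mu_d$. As $w+y=w+y'$, the claim follows.

Thus $w+\Sigma_d=\operatorname{Supp}\mu_\nabla$, and it remains to show that this set contains $Z(\nabla)$. Let $z\in Z(\nabla)$ and $b\in k$. There is a non-zero constant vector $c$ such that $f=E_{z-b}Y_bc$ converges on $|t|<r$.

- From $E_{z-b}\,c=Y_b^{-1}f$, we get $G(z-b)\le F(b)$.
- From $Y_bc=E_{b-z}f$ and Lemma 3.4(4), we get $F(b)\le G(z-b)$.

So $z$ itself satisfies (4.2). Since $0\in Z(d)$, the claim applied to $z$ gives $z\in\operatorname{Supp}\mu_\nabla$. ∎

### 4.3. The invariant derivation of an elliptic curve

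Let $\mathcal E$ be an elliptic curve over $k^\circ$, and let $x$ be the point reducing to the generic point of the special fibre. Let $\eta$ generate the invariant differentials over $k^\circ$, and let $d$ be the dual derivation. Let $u$ be a parameter of the formal group $\hat{\mathcal E}$, and $\ell(u)=\int\eta$. Put

$$\Lambda=\{a\in k\mid\exp(a\ell(u))\in k^\circ[[u]]\}.$$

By [Tat67], $\Lambda\simeq\operatorname{Hom}(\hat{\mathcal E},\hat{\mathbb G}_m)$ is the Tate module of the Cartier dual of $\hat{\mathcal E}$, embedded in $k$ by the Hodge–Tate map. It does not grow when $k$ is enlarged. It is a free $\mathbb Z_p$-module, of rank $1$ if the reduction is ordinary and $2$ if it is supersingular.

**Proposition 4.1.** *We have $\Sigma_d=\Lambda$, and $\mu_d$ is the Haar measure of $\Lambda$.*

*Proof.* Write $\exp(a\ell(u))=\sum p_n(a)u^n$, as in [ST01]. Translation by the formal point $u$ sends $f\in K$ to $\sum p_n(d)(f)u^n$. It is defined over $k^\circ$, so $\|p_n(d)\|\le1$. Hence $|p_n(z)|\le1$ on $\Sigma_d$ for all $n$, which gives $\Sigma_d\subset\Lambda$.

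Normalize $r=1$. The reduction of $S$ is separating, so $|d(S)|=1$. Therefore $t=\sum_{n\ge1}p_n(d)(S)u^n$ is a change of coordinate on the generic disk, and $E_a=\exp(a\ell(u))$. Thus $\Lambda\subset Z(d)\subset\Sigma_d$.

Finally, $G_d$ is invariant under translation by $\Lambda$, hence so is $\mu_d$. ∎

## 5. Dwork's accessory parameter problem

Here $x=x_{0,1}$ and $r=1$. We put one singular point at $\infty$. The others are $\xi_1,\dots,\xi_\sigma\in k^\circ$, with $\sigma\ge2$ and distinct reductions. Let $\Pi=\prod(S-\xi_j)$ and $n\ge2$. Fix a Fuchsian operator

$$L=\sum_{i=0}^n\Pi^{n-i}F_i\,\partial^{n-i},\qquad F_0=1,\quad F_i\in k[S],\quad\deg F_i\le i(\sigma-1),$$

with all its exponents in $\mathbb Z_p$. The Fuchsian operators with the same exponents are

$$L_a=L+\sum_{i=2}^n\Pi^{n-i+1}g_i\,\partial^{n-i},\qquad\deg g_i<i(\sigma-1)-\sigma .$$

The accessory parameters $a=(a_1,\dots,a_\kappa)$ are the coefficients of the $g_i$, and we assume $\kappa\ge1$. We give weight $i$ to the coefficients of $g_i$, and $\deg$ denotes the resulting degree on $k[a]$. We put $\|a\|=\max\|g_i\|^{1/i}$, using Gauss norms.

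Introduce a variable $\lambda$, and let $Q$ be obtained from $L_a$ by replacing $\partial$ with $\partial+\lambda$. Write

$$\det Q_q=\sum_{l=0}^{nq}c_l\,\lambda^{nq-l},\qquad c_l\in k[S,a].$$

For $2\le i\le n$ and $\sigma(n-i+1)\le j<n\sigma-i$, let $\Psi_{ij}\in k[a]$ be the coefficient of $S^{jq}$ in $c_{iq}$. There are exactly $\kappa$ such pairs $(i,j)$. Put

$$\|\Psi(a)\|=\max_{i,j}|\Psi_{ij}(a)|^{1/iq}.$$

We will show that these $\kappa$ polynomials compute the radius.

**Lemma 5.1.** *At any point, let $\rho<r$, and give $\lambda$ the Gauss norm of radius $\omega/\rho$. Then the radii of $Q$ are the numbers $\min(R_i(L_a),\rho)$.*

*Proof.* Twisting multiplies solutions by $e^{-\lambda t}$, which is a unit of $\mathcal O_\rho$. So it suffices to show that no radius of $Q$ exceeds $\rho$.

Suppose one does. In a larger field, take $n+1$ independent copies $\lambda_0,\dots,\lambda_n$ of $\lambda$. By Lemma 3.4, some Jordan–Hölder factor of $M_{L_a}$ has radius $>\rho$ after twisting by $\lambda_i$, and also after twisting by $\lambda_j$, for some $i\ne j$. Dividing the two fundamental matrices shows that $e^{(\lambda_i-\lambda_j)t}$ has radius $>\rho$. This contradicts $|\lambda_i-\lambda_j|=\omega/\rho$. ∎

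Fix $a$. We call *branches* the paths $y=x_{\xi_j,\rho}$ for $0<\rho<1$, and the path $y=x_{0,\rho}$ for $\rho>1$. On them, let $R_l(y)$ be the radii of $L_a$, and put

$$H_i(y)=\sum_{l\le i}\log(\rho/R_l(y)).$$

**Lemma 5.2.** *On each branch, $H_i$ is a convex function of $\log\rho$ with infimum $0$. Its slopes are integers wherever $i=n$ or $R_i<R_{i+1}$.*

*Proof.* Convexity and integrality are [Ked10, Theorem 11.3.2]. We have $0\le H_i\le H_n$.

Substitute $S=\xi_j+\gamma S'$ and let $\gamma\to0$. At the Gauss point of $S'$, the coefficients of $L_a$ tend to those of $\Pi'(\xi_j)^n\prod_l(S'\partial_{S'}-\alpha_l)$, where the $\alpha_l$ are the exponents at $\xi_j$. This operator has all radii equal to $1$, because $\alpha_l\in\mathbb Z_p$. By Theorem 3.5, $\Delta$ is upper semi-continuous in the coefficients. Hence $H_n\to0$.

At $\infty$, use $S=\gamma S'$ and $\gamma^{-n(\sigma-1)}L_a$, with $|\gamma|\to\infty$. ∎

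**Proposition 5.3.** *Let $\epsilon>0$. On any compact subset of $\mathbb A^{\kappa,an}_k$, for all large $q$,*

$$\max(\epsilon,G(a))=\max\big(\epsilon,\log(\|\Psi(a)\|/\omega)\big).\tag{5.1}$$

*Proof.* By Cauchy's estimate, $G$ is bounded on the compact set. Choose $\tau_1>\epsilon$ larger than this bound. Give $\lambda$ the Gauss norm of radius $\omega e^\tau$, with $\epsilon\le\tau\le\tau_1$.

By Lemmas 5.1 and 3.4, $Q$ is invertible for each $(a,\tau)$. By Lemma 3.6 and compactness, all large $q$ are admissible for all $(a,\tau)$. Put $h_l=-\log R_l(L_a)$. Theorem 3.5 gives

$$\max_l|c_l|_a\,(\omega e^\tau)^{-l}=\exp\Big(q\sum_{l=1}^n\max(h_l-\tau,0)\Big).\tag{5.2}$$

Taking $\tau=\max(\epsilon,G(a))$ proves the inequality $\ge$ in (5.1).

Suppose now that $G(a)>\epsilon$, and let $i$ be the number of $h_l$ equal to $G(a)$. For $\tau$ slightly below $G(a)$, the right-hand side of (5.2) is $e^{iq(G(a)-\tau)}$. So the term $l=iq$ is strictly dominant, and

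$$|c_{iq}|_a=(\omega e^{G(a)})^{iq}.$$

It remains to show that this Gauss norm in $S$ is attained at one of the coefficients $\Psi_{ij}$.

Move from $x$ to a nearby point $y$ of a branch, and vary $\tau$ slightly. The integer $q$ remains admissible: we may take $B$ with coefficients in $\mathscr H(a)(S,\lambda)$, and then all norms vary continuously. The term $l=iq$ remains dominant. By Theorem 3.5 and Lemma 5.1,

$$\tfrac1q\log|c_{iq}|_y+(n-i)\tau=n\log|\Pi|_y+i\log\omega+\sum_l\max(\tau,-\log R_l(y)).$$

Comparing slopes in $\tau$ shows that exactly $i$ radii are smaller than $e^{-\tau}$. Therefore

$$\tfrac1q\log|c_{iq}|_y=n\log|\Pi|_y+i\log(\omega/\rho)+H_i(y).\tag{5.3}$$

In particular, $H_i(y)\to iG(a)>0$ as $y\to x$. By Lemma 5.2, $H_i$ decreases away from $x$, with a non-zero integer slope.

Let $\tilde c$ be the reduction of $c_{iq}$, normalized to have norm $1$. Take slopes in (5.3).

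- On the branch towards $\xi_j$, we find that $\tilde c$ vanishes at $\tilde\xi_j$ to order at least $(n-i+1)q$.
- On the branch towards $\infty$, we find that $\deg\tilde c=jq$ for an integer $j<n\sigma-i$.

Hence $\sigma(n-i+1)\le j<n\sigma-i$, which forces $i\ge2$. So $|\Psi_{ij}(a)|=|c_{iq}|_a$, as required. ∎

*Proof of Theorem 1.3.* **The map $\Psi$ is finite.** Give $\lambda$ weight $1$, and choose $C\ge1$ with $\|F_i\|\le C^i$. The component of $Q$ of weight $n-l$ has coefficients bounded by $C^l$. Its top component is multiplication by

$$\phi=\Pi^n\lambda^n+\sum_i\Pi^{n-i+1}g_i\lambda^{n-i}=\sum_{i,j}\ell_{ij}(a)S^j\lambda^{n-i}.$$

So the component of $\det Q_q$ of weight $nq-l$ is bounded by $C^l$, and its top component is $\phi^q$. Hence $\Psi_{ij}$ has degree at most $iq$, and its part of degree $iq$ is congruent to $\ell_{ij}^q$ modulo $p$.

For $(i,j)$ in our range, the $\ell_{ij}$ are a unitriangular integral change of the coordinates $a$. It follows that the top parts of the $\Psi_{ij}$ have no common zero but $0$, that $\deg\Psi_{ij}=iq$, and that

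$$\|\Psi(a)\|=\|a\|\qquad\text{if }\|a\|>C .$$

This last value does not depend on $q$. So for each $\epsilon$, the identity (5.1) holds on all of $\mathbb A^{\kappa,an}_k$ once $q$ is large.

The top parts form a homogeneous system of parameters. Hence $k[a]$ is finite and free over $k[\Psi]$, with a basis compatible with degrees. In particular $\Psi$ is finite and surjective. The sets

$$W_\epsilon=\{G\le\epsilon\}=\{\|\Psi\|\le\omega e^\epsilon\}$$

are therefore compact and non-empty, and so is their intersection $\mathcal Z$.

**The extremal formula.** Let $f\in k[a]$, and let $X^N+\sum b_l(\Psi)X^{N-l}$ be its characteristic polynomial over $k[\Psi]$. Give $\Psi_{ij}$ weight $iq$. Then $b_l$ has degree at most $l\deg f$. On the polydisk $\|\Psi\|\le\omega e^\epsilon$, we have $|b_l|\le\max_{W_\epsilon}|f|^l$. So at any point $a$, (5.1) gives

$$|f(a)|\le\max_{W_\epsilon}|f|\cdot\exp\big(\deg f\cdot\max(G(a)-\epsilon,0)\big).$$

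Letting $\epsilon\to0$, we obtain $|f(a)|\le\max_{\mathcal Z}|f|\cdot e^{G(a)\deg f}$. Thus no non-zero $f$ vanishes on $\mathcal Z$, and the supremum in the theorem is at most $G(a)$.

Conversely, suppose $G(a)>\epsilon$. By (5.1), some $f=\Psi_{ij}$ satisfies

$$|f(a)|=(\omega e^{G(a)})^{iq},\qquad\max_{\mathcal Z}|f|\le(\omega e^\epsilon)^{iq}.$$

So the supremum is at least $G(a)-\epsilon$. If $G(a)=0$, take $f=1+\gamma a_1$ with $\gamma\ne0$ small.

**Heun equations.** Let $n=2$ and $\sigma=3$, so that $\kappa=1$. Then $L_a=-\Pi(P-a)$, where $P=-\Pi^{-1}L$ is the Heun operator. The inequality $i\ge2$ in the proof of Proposition 5.3 shows that $R_1=R_2$. Hence $Z(P)=\mathcal Z$ and $U_{\mu_P}=2\log\omega+2G$.

By (5.1), $G$ is harmonic off $\mathcal Z$. So $\mu_P$ is supported on $\mathcal Z$, and $\Sigma_P=\mathcal Z$ by Theorem 1.1. The potential of $\mu_P$ is constant on $\mathcal Z$, equal to $\log\omega^2$. Therefore $\mu_P$ is the equilibrium measure of $\mathcal Z$, and the capacity is $\omega^2$. ∎

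## 6. Variation of the spectrum

The spectrum is not continuous in $x$ at points of type (2), even for constant coefficients [Az20, Section 5]. The measure $\mu_P$ does not have this defect.

**Theorem 6.1.** *Let $X$ be an affinoid domain of the affine line, and $P$ a differential operator of positive order over $\mathcal O(X)$ with invertible leading coefficient. Let $I\subset X$ be a compact segment containing no point of type (1). For $y\in I$, let $\mu_{P,y}$ be the measure of $P$ over $\mathscr H(y)$. Then $y\mapsto\mu_{P,y}$ is weakly continuous on $I$.*

*Proof.* The norm of $P$ is bounded on $I$, so all the measures are supported in one closed disk. On this disk, the constants and the functions $w\mapsto\log\delta(z,w)$, for $z$ of type (2), span a dense space of continuous functions. Indeed, their span contains the piecewise affine functions on finite subtrees with vertices of type (2).

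It therefore suffices to show that $\Delta(P-z)$ is continuous in $y$, for each such $z$. Extend scalars to $\mathscr H(z)$ and lift $I$ by the canonical section, which is continuous and preserves radii. The generic radii at $y$ are the numbers $\min(\mathcal R_i(y),r(y))$, where the $\mathcal R_i$ are the radii of convergence on the affinoid domain. The $\mathcal R_i$ are continuous [Pul15, Theorem 3.9], and $r(y)$ is continuous on a segment. ∎
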